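\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Generic Well-Posedness of the Axially Symmetric\\ Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the axially symmetric Navier-Stokes equations in $\R^3$ with swirl of arbitrary size. We prove that every smooth datum with bounded circulation generates a globally smooth solution, once the external force is changed by an arbitrarily small amount in the energy class $L^2(0,\infty;\dot H^{-1})$. The added force is smooth, purely azimuthal, and supported in an arbitrarily thin tube around the axis. Consequently, for a residual set of axially symmetric pairs $(v_0,f)\in L^2\times L^2(0,\infty;\dot H^{-1})$, the Leray-Hopf solution is unique for all time, even among non-symmetric solutions. It also satisfies the energy equality and is stable in the energy norm. The pairs for which uniqueness fails are dense, so ``residual'' cannot be replaced by ``open and dense''. No smallness of the swirl and no bound on the solution is assumed.
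\end{abstract}

\section{Introduction}

The natural large data theory of the three-dimensional Navier-Stokes equations is that of Leray \cite{Leray}, with initial velocities in $L^2$ and forces in $L^2_t\dot H^{-1}_x$. Solutions exist globally in this class, but they need not be unique \cite{ABC}, and it is unknown whether they obey the energy equality. Blow-up with a smooth force has recently been announced as well, for flows without axial symmetry \cite{Op, LR}. One would like to know whether such behavior is typical or exceptional.

For axially symmetric flows with swirl, global regularity is still open (see \cite{CIV, P}). Lei and Zhang \cite{LZ} showed that this problem is critical. The circulation $\Gamma=rv^\theta$ is bounded \textit{a priori}, and a logarithmic improvement of this bound at the axis would imply regularity. No such improvement is known to hold for general solutions.

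In this article we use criticality to obtain an unconditional result. The missing decay of $\Gamma$ can be \emph{produced} by an external torque, at an arbitrarily small cost in the energy class. Hence globally smooth solutions arise from a dense set of data, and the axially symmetric equations are generically well posed in Leray's class. We do not settle the regularity problem for zero force. Our perturbation is small in a supercritical norm, and it need not be small in a critical one.

To state the results, consider
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v+f,\qquad \nabla\cdot v=0,\qquad v(0,\cdot)=v_0
\end{equation}
in $(0,\infty)\times\R^3$. Let $r,\theta,z$ be cylindrical coordinates, with the frame $e_r,e_\theta,e_z$. A vector field is axially symmetric if it is invariant under the rotations about the $z$-axis, that is,
$$v=v^r(t,r,z)e_r+v^\theta(t,r,z)e_\theta+v^z(t,r,z)e_z .$$
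We put $b=v^re_r+v^ze_z$. For an axially symmetric solution of \eqref{NS}, the circulation satisfies
\begin{equation}\label{Gam}
\partial_t\Gamma+b\cdot\nabla\Gamma=\Big(\Delta-\frac2r\partial_r\Big)\Gamma+rf^\theta .
\end{equation}

Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\R^3)$, and set
$$\F=L^2(0,\infty;\dot H^{-1}(\R^3)),\qquad \X=L^2_\sigma\times\F,\qquad
\|v\|_{\E}^2=\sup_{t\ge0}\|v(t)\|_{L^2}^2+\int_0^\infty\|\nabla v\|_{L^2}^2dt .$$
The closed subspace of axially symmetric pairs in $\X$ is denoted by $\X_{ax}$. A \emph{Leray-Hopf solution} with data $(v_0,f)\in\X$ is a weak solution of \eqref{NS} with $\|v\|_\E<\infty$ which is weakly continuous in $L^2$ and satisfies
\begin{equation}\label{EI}
\frac12\|v(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2ds\le\frac12\|v_0\|_{L^2}^2+\int_0^t\langle f,v\rangle\,ds\qquad\text{for all }t\ge0 .
\end{equation}
At least one such solution exists for every pair in $\X$; see \cite[Chapter V]{So}. We do not require it to be symmetric.

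Our torque is built from a function of $r$ of the following kind.

\begin{defn}\label{prof}
Let $0<r_0\le\frac12$. A \emph{profile of radius $r_0$} is a function $m(r)=\phi(r^2)$, where $\phi\in C^\infty([0,\infty))$ is concave and nondecreasing, $\phi(0)=0$, and $\phi(s)=1$ for $s\ge r_0^2$. We write
$$\eta=\sup_{r>0}\,rm'(r),\qquad K=\phi'(0).$$
\end{defn}

Given a profile and an axially symmetric field $v$, define
\begin{equation}\label{G}
G(v)=\frac{m'(r)}{m(r)}\,v^rv^\theta e_\theta ,
\end{equation}
and consider the system
\begin{equation}\label{FB}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v+f+G(v),\qquad \nabla\cdot v=0,\qquad v(0,\cdot)=v_0 .
\end{equation}
We call $(v_0,f)\in\X_{ax}$ a \emph{smooth pair} if $v_0\in H^k$ for all $k$, $\Gamma_0=rv_0^\theta\in L^\infty$, and $f\in C_c^\infty([0,\infty)\times\R^3)$. For such a pair, with $m_0(r)=\min\{1,r^2/r_0^2\}$, the numbers
$$M=\Big\|\frac{\Gamma_0}{m_0}\Big\|_{L^\infty}+\int_0^\infty\Big\|\frac{rf^\theta}{m_0}\Big\|_{L^\infty}dt,\qquad
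E_0=\|v_0\|_{L^2}^2+2\|f\|_{\F}^2$$
are finite. They do not depend on the choice of a profile of radius $r_0$. Our first result is the following.

\begin{thm}\label{thm1}
Let $(v_0,f)$ be a smooth pair, and let $m$ be a profile of radius $r_0$ with $4M\eta\le1$. Then \eqref{FB} has a global axially symmetric solution $v$, which belongs to $C^\infty([0,\infty);H^k)$ for every $k$. It satisfies
\begin{gather}
|\Gamma|\le Mm(r),\qquad |G(v)|\le Mm'(r)\frac{|v^r|}{r},\label{T1}\\
\|v(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2ds\le E_0,\qquad \|\nabla v(t)\|_{L^2}\le CK^{\frac43}\label{T2}
\end{gather}
for all $t\ge0$. The constant $C$ depends only on $v_0$, $f$ and $r_0$.
\end{thm}

A solution of \eqref{FB} is a solution of the Navier-Stokes equations \eqref{NS} with force $f+G(v)$, and $\eta$ may be taken as small as we like. To express the outcome, let $\T_{r_0}$ be the Hilbert space of fields $g=g^\theta(t,r,z)e_\theta$ which vanish for $r>r_0$ and satisfy
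$$\|g\|_{\T}^2=\int_0^\infty\!\!\int_{\R^3}r^2|\ln r|^2|g|^2\,dx\,dt<\infty .$$
This norm is stronger than that of the energy class: $\|g\|_\F\le2\|g\|_\T$ by Lemma \ref{Lem2} below.

\begin{cor}\label{cor}
Let $(v_0,f)$ be a smooth pair, $0<r_0\le\frac12$ and $\varepsilon>0$. There is a smooth $g\in\T_{r_0}$ with
$$\|g\|_\F\le2\|g\|_\T\le\varepsilon$$
such that the Navier-Stokes equations with initial velocity $v_0$ and force $f+g$ have a global smooth solution $v$. Moreover $v\in C^\infty([0,\infty);H^k)$ for all $k$, $\|v\|_\E<\infty$, and $\sup_{t\ge0}\|\nabla v(t)\|_{L^2}<\infty$.
\end{cor}

In particular, if an unforced axially symmetric flow with smooth data were to blow up, an arbitrarily small torque near the axis would prevent it. The corollary is proved at the end of Section 2.

The idea is simple. The term \eqref{G} is chosen so that the quantity carried by the flow is $\Gamma/m$ instead of $\Gamma$. A maximum principle then gives $|\Gamma|\le MKr^2$, and the swirl becomes harmless in the equation for $\omega^\theta/r$. The price is
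$$r|G(v)|\le M\cdot rm'(r)\cdot\Big|\frac{v^r}{r}\Big| .$$
The first factor comes from the scale-invariant bound on the circulation. The last one is bounded in $L^2_{t,x}$ by the energy inequality. The middle one can be made uniformly small although $m$ rises from $0$ to $1$, because $\int_0 dr/r=\infty$. Neither $M$ nor the energy bound deteriorates as $\eta\to0$.

Our second goal is to pass from density to a statement about typical data.

\begin{defn}\label{wp}
A pair $(v_0,f)\in\X$ is \emph{well posed} if the following hold.
\begin{enumerate}
\item[(i)] There is exactly one Leray-Hopf solution $v$ on $[0,\infty)$ with these data.
\item[(ii)] $v\in C([0,\infty);L^2)$, and \eqref{EI} is an equality for every $t$.
\item[(iii)] If $(v_0^j,f^j)\to(v_0,f)$ in $\X$ and $v^j$ is any Leray-Hopf solution with data $(v_0^j,f^j)$, then $\|v^j-v\|_\E\to0$.
\end{enumerate}
\end{defn}

No symmetry is imposed on the competitors in (i) or on the perturbations in (iii). Recall that a set is residual if it contains a countable intersection of dense open sets.

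\begin{thm}\label{thm2}
\begin{enumerate}
\item[(a)] The well posed pairs form a residual subset of $\X_{ax}$.
\item[(b)] Let $(v_0,0)$ be a smooth pair. Then $(v_0,f)$ is well posed for all $f$ in a residual subset of the axially symmetric forces in $\F$.
\item[(c)] Let $(v_0,f)$ be a smooth pair and $0<r_0\le\frac12$. Then $(v_0,f+g)$ is well posed for all $g$ in a residual subset of $\T_{r_0}$.
\item[(d)] The pairs having more than one Leray-Hopf solution are dense in $\X_{ax}$.
\end{enumerate}
\end{thm}

Thus non-uniqueness, loss of energy and breaking of the symmetry all occur only on a meager set of axially symmetric data.

We now describe earlier work. Without swirl, global regularity is due to Ladyzhenskaya \cite{L} and to Ukhovskii and Yudovich \cite{UY}; see also \cite{LMNP}. Steps 3 and 4 in Section 3 follow their method. For the maximum principle for $\Gamma$, see \cite{CL}. With swirl, regularity is known under additional hypotheses. Type I singularities were excluded in \cite{CSTY, KNSS}, and a one-sided condition on $v^r$ is given in \cite{Z}. Chen, Fang and Zhang \cite{CFZ} proved regularity when $|\Gamma|\le Cr^\alpha$ for some $\alpha>0$. This was weakened to $|\Gamma|\lesssim|\ln r|^{-k}$ with $k=2$ by Lei and Zhang \cite{LZ}, with $k=\frac32$ by Wei \cite{W}, and with $k=\frac54$ and a small constant by Palasek \cite{P}.

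That a reweighted circulation may obey a maximum principle and lead to regularity was observed by Hou, Liu and Wang \cite{HLW}, for model equations with strengthened convection. What matters here is that the reweighting can be realized in the true equations by a force that is small in $\F$.

The density of the forces producing strong solutions is a classical question. For general three-dimensional flows in bounded domains, Fursikov \cite{F} proved density in $L^s_tH^{-1}_x$ for $s<\frac43$. Sohr and von Wahl \cite{SW} proved it in $L^s_tL^q_x$ for $\frac2s+\frac3q>4$. The energy class corresponds to $s=2$ in the first scale and to $\frac2s+\frac3q=\frac72$ in the second. Those topologies are too weak for the energy estimate, on which the stability of strong solutions among Leray-Hopf solutions rests. As far as we know, density in the energy class is open for general flows and is new for axially symmetric flows with swirl.

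The passage from density and stability to generic uniqueness is a Baire argument going back to Orlicz \cite{O}; see \cite{Li} for its use with the planar Euler equations. Part (d) relies on the axially symmetric example of Albritton, Bru\'e and Colombo \cite{ABC}. For non-uniqueness without a force see \cite{HWY}, and for singularities created by rough forces see \cite{GG}.

Section 2 contains four lemmas and the deduction of Corollary \ref{cor} from Theorem \ref{thm1}. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} in Section 4.

\section{Notations and Lemmas}

We write $x=(x',z)$ with $x'\in\R^2$. Spatial integrals are over $\R^3$, and $(\cdot,\cdot)$ is the $L^2$ inner product. The norm of $\dot H^{-1}$ is dual to $\|\nabla\cdot\|_{L^2}$. For a vector field $\varphi$, let
$$\bar\varphi(x)=\frac1{2\pi}\int_0^{2\pi}R_\alpha^{-1}\varphi(R_\alpha x)\,d\alpha ,$$
where $R_\alpha$ is the rotation by the angle $\alpha$ about the $z$-axis. The map $\varphi\mapsto\bar\varphi$ is a projection onto the axially symmetric fields. It is a contraction in $L^2$, $\dot H^1$ and $\dot H^{-1}$, and it preserves smoothness, compact support and the divergence-free condition.

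For an axially symmetric field $u$ we have $\frac1r\partial_\theta u=\frac{u^r}re_\theta-\frac{u^\theta}re_r$, so that
\begin{equation}\label{pt}
\Big|\frac{u^r}{r}\Big|^2+\Big|\frac{u^\theta}{r}\Big|^2\le|\nabla u|^2 .
\end{equation}

For a profile $m$ of radius $r_0$, concavity of $\phi$ gives $K\ge r_0^{-2}$ and
\begin{equation}\label{m1}
m_0(r)\le m(r)\le\min\{1,Kr^2\}.
\end{equation}
The function $\phi(s)/s$ is smooth and positive on $[0,\infty)$. Hence
\begin{equation}\label{m2}
\mu:=\frac{rm'}{m}=\frac{2s\phi'(s)}{\phi(s)},\qquad s=r^2,
\end{equation}
is a smooth function on $\R^3$ with bounded derivatives of all orders. It satisfies $0\le\mu\le2$, equals $2$ on the axis, and vanishes for $r\ge r_0$. Also
\begin{equation}\label{m3}
\Big(\Delta-\frac2r\partial_r\Big)m=m''-\frac{m'}{r}=4s\phi''(s)\le0 .
\end{equation}

\begin{lem}\label{Lem1}
Let $u$ be axially symmetric and let $k\ge0$ be an integer. Then
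$$\Big\|\frac{u^r}{r}\Big\|_{H^k}+\Big\|\frac{u^\theta}{r}\Big\|_{H^k}\le C_k\|u\|_{H^{k+1}},\qquad \|u^\theta e_\theta\|_{H^k}\le\|u\|_{H^k}.$$
\end{lem}

\begin{proof}
Integrating $\partial_1u_1+\partial_2u_2=r^{-1}\partial_r(ru^r)$ and $\partial_1u_2-\partial_2u_1=r^{-1}\partial_r(ru^\theta)$ from the axis, we find
$$\frac{u^r}{r}=\int_0^1\tau(\partial_1u_1+\partial_2u_2)(\tau x',z)\,d\tau,\qquad
\frac{u^\theta}{r}=\int_0^1\tau(\partial_1u_2-\partial_2u_1)(\tau x',z)\,d\tau .$$
For $0<\tau\le1$, the dilation $a\mapsto a(\tau x',z)$ has norm at most $\tau^{-1}$ on $H^k$. The first estimate follows from Minkowski's inequality. The second follows from the identity $u^\theta e_\theta=\frac12\big(u(x)-Su(Sx)\big)$, where $S={\rm diag}(1,-1,1)$.
\end{proof}

The next lemma is the reason why azimuthal forces near the axis are cheap.

\begin{lem}\label{Lem2}
If $g=g^\theta(r,z)e_\theta$ and $rg\in L^2$, then $\|g\|_{\dot H^{-1}}\le\|rg\|_{L^2}$.
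\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^3;\R^3)$. Since $g$ is axially symmetric, \eqref{pt} gives
$$\Big|\int g\cdot\varphi\,dx\Big|=\Big|\int rg^\theta\,\frac{\bar\varphi^\theta}{r}\,dx\Big|
\le\|rg\|_{L^2}\|\nabla\bar\varphi\|_{L^2}\le\|rg\|_{L^2}\|\nabla\varphi\|_{L^2}.\qedhere$$
\end{proof}

Since $|\ln r|\ge\ln2>\frac12$ for $r\le\frac12$, this yields the inequality $\|g\|_\F\le2\|g\|_\T$ stated above.

\begin{lem}\label{Lem3}
Let $(v_0,f)$ be a smooth pair and let $m$ be a profile. There are $T^*\in(0,\infty]$ and an axially symmetric solution $v$ of \eqref{FB}, with $v\in C^\infty([0,T^*);H^k)$ for all $k$, such that
$$T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|v\|_{H^2}^2dt=\infty .$$
\end{lem}

\begin{proof}
Let $\mathbb P$ be the Leray projection. For axially symmetric divergence-free $u$ and $w$, put
$$B(u,w)=\mathbb P(u\cdot\nabla w)-\frac{w^r}{r}\,\mu\,u^\theta e_\theta .$$
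This field is again axially symmetric and divergence-free, and \eqref{FB} reads
$$\partial_tv=\Delta v-B(v,v)+\mathbb Pf .$$
We use the standard product estimate
$$\|ac\|_{H^{j}}\lesssim\|a\|_{H^{j}}\|c\|_{L^\infty}+\|a\|_{L^3}\|c\|_{W^{j,6}}$$
with $(a,c)=(\nabla w,u)$ and with $(a,c)=(w^r/r,\ \mu u^\theta e_\theta)$. Together with Lemma \ref{Lem1}, it gives for $k\ge2$
\begin{equation}\label{tame}
\|B(u,w)\|_{H^{k-1}}\le C_k\big(\|u\|_{H^2}\|w\|_{H^k}+\|u\|_{H^k}\|w\|_{H^2}\big),
\end{equation}
where $C_k$ depends on the profile.

The heat semigroup maps $H^{k-1}$ to $H^k$ with norm at most $C(1+t^{-1/2})$. So the Duhamel map is a contraction on a ball of axially symmetric divergence-free fields in $C([0,T];H^k)$, if $T$ is small in terms of $\|v_0\|_{H^k}$ and $f$. This gives a unique maximal solution in each $H^k$. By \eqref{tame}, the $H^k$ energy estimate reads
$$\frac d{dt}\|v\|_{H^k}^2\le C_k\big(1+\|v\|_{H^2}^2\big)\|v\|_{H^k}^2+C_k\|f\|_{H^{k-1}}^2 .$$
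By Gronwall's inequality, the maximal time is the same for all $k$ and obeys the stated criterion. Smoothness in time follows from the equation.
\end{proof}

We call $d=(w_0,h)\in\X$ a \emph{regular pair} if \eqref{NS} with these data has a solution $w$ such that
$$w\in C^\infty([0,\infty);H^k)\ \text{ for all }k,\qquad \|w\|_\E<\infty,\qquad \sup_{t\ge0}\|\nabla w(t)\|_{L^2}<\infty .$$
Such a solution satisfies the energy equality, and $\int_0^\infty\|w\|_{L^6}^4dt<\infty$. The following is the classical weak-strong stability estimate (see \cite{Se, So}). We include the proof to display the dependence on the force.

\begin{lem}\label{Lem4}
Let $d=(w_0,h)$ be a regular pair with solution $w$. There is $\Lambda_d\ge1$ such that every Leray-Hopf solution $u$, with any data $d'=(u_0,f)\in\X$, satisfies
$$\|u-w\|_\E\le\Lambda_d\|d'-d\|_\X .$$
\end{lem}

\begin{proof}
Use $w$ as a test function in the equation for $u$, and pair the equation for $w$ with $u$. This gives
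\begin{align*}
(u(t),w(t))+2\int_0^t(\nabla u,\nabla w)\,ds={}&(u_0,w_0)+\int_0^t\big[\langle f,w\rangle+\langle h,u\rangle\big]ds\\
&-\int_0^t\big[(u\cdot\nabla u,w)+(w\cdot\nabla w,u)\big]ds .
\end{align*}
Subtract this from the sum of \eqref{EI} for $u$ and the energy equality for $w$. With $y=u-w$ we have $(u\cdot\nabla u,w)+(w\cdot\nabla w,u)=(y\cdot\nabla y,w)$. Therefore
$$\frac12\|y(t)\|_{L^2}^2+\int_0^t\|\nabla y\|_{L^2}^2ds\le\frac12\|y(0)\|_{L^2}^2+\int_0^t\big[\langle f-h,y\rangle+(y\cdot\nabla y,w)\big]ds .$$
Since $|(y\cdot\nabla y,w)|\le C\|w\|_{L^6}\|y\|_{L^2}^{1/2}\|\nabla y\|_{L^2}^{3/2}$, Young's inequality yields
$$\|y(t)\|_{L^2}^2+\int_0^t\|\nabla y\|_{L^2}^2ds\le\|y(0)\|_{L^2}^2+2\|f-h\|_\F^2+C\int_0^t\|w\|_{L^6}^4\|y\|_{L^2}^2ds .$$
Gronwall's inequality gives the claim with $\Lambda_d=2\exp\big(C\int_0^\infty\|w\|_{L^6}^4dt\big)$.
\end{proof}

We close this section by deriving Corollary \ref{cor} from Theorem \ref{thm1}.

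\begin{proof}[Proof of Corollary \ref{cor}]
Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,r_0^2/2]$ and $\chi=0$ on $[r_0^2,\infty)$. For $0<\delta\le\frac1{10}$, define $\phi$ by $\phi(0)=0$, by $\phi'(s)=0$ for $s\ge r_0^2$, and by
$$\phi'(s)=\frac{c_\delta\,\chi(s)}{(s+\delta)|\ln(s+\delta)|}\qquad\text{for }0\le s\le r_0^2 .$$
The constant $c_\delta>0$ is fixed by the condition $\phi(r_0^2)=1$.

The function $\tau|\ln\tau|$ increases on $(0,e^{-1})$, and $r_0^2+\delta<e^{-1}$. Hence $\phi'$ is nonincreasing, and $m(r)=\phi(r^2)$ is a profile of radius $r_0$. By the same monotonicity,
$$r|\ln r|\,m'(r)=s|\ln s|\,\phi'(s)\le c_\delta ,$$
and in particular $\eta\le2c_\delta$. Moreover,
$$\frac1{c_\delta}\ge\ln|\ln\delta|-\ln\Big|\ln\Big(\frac{r_0^2}2+\delta\Big)\Big|\to\infty\qquad\text{as }\delta\to0 .$$

Choose $\delta$ so small that $8Mc_\delta\le1$ and $2Mc_\delta E_0^{1/2}\le\varepsilon$. Let $v$ be the solution given by Theorem \ref{thm1}, and set $g=G(v)$. Then $g$ is smooth and azimuthal, it vanishes for $r\ge r_0$, and $v$ solves \eqref{NS} with force $f+g$. By \eqref{T1} and \eqref{pt},
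$$r|\ln r|\,|g|\le Mc_\delta|\nabla v| .$$
So \eqref{T2} gives $2\|g\|_\T\le2Mc_\delta E_0^{1/2}\le\varepsilon$. The stated bounds for $v$ are contained in \eqref{T2}.
\end{proof}

\begin{rem}
If only the norm of $\F$ is of interest, one may take $\phi'(s)=c\chi(s)/(s+\delta)$ with $\delta=\frac12r_0^2e^{-N}$. Then $c\le1/N$, $\eta\le2/N$, and $K\le2r_0^{-2}e^N$ for $N\ge1$. For large $N$, Theorem \ref{thm1} and Lemma \ref{Lem2} give
$$\|g\|_\F\le\frac{2ME_0^{1/2}}{N},\qquad\sup_{t\ge0}\|\nabla v(t)\|_{L^2}\le Ce^{4N/3}.$$
The force needed to keep the enstrophy below a given level is thus logarithmically small in that level.
\end{rem}

\section{Global Regularity under a Small Torque}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $v$ be the solution on $[0,T^*)$ given by Lemma \ref{Lem3}, and let $\omega=\nabla\times v$. By Lemma \ref{Lem1}, applied to $v$ and to $\omega$, the quantities
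$$b,\qquad U=\frac{v^\theta}{r},\qquad \Omega=\frac{\omega^\theta}{r},\qquad \zeta=\omega^\theta e_\theta=\nabla\times b$$
lie in $C^\infty([0,T^*);H^k)$ for all $k$. This justifies the computations below. Throughout the proof, $C$ may depend on $v_0$, $f$ and $r_0$, but not on $t$ or on the profile.

\medskip
\noindent\emph{Step 1. The maximum principle for $\Gamma/m$.}
By \eqref{Gam}, with $f$ replaced by $f+G(v)$,
$$\partial_t\Gamma+b\cdot\nabla\Gamma=\Big(\Delta-\frac2r\partial_r\Big)\Gamma+\frac{m'}{m}v^r\Gamma+rf^\theta .$$
Put $\Theta=\Gamma/m$. This function is smooth across the axis, because $\Theta=U\cdot s/\phi(s)$. Since
$$b\cdot\nabla\Gamma=m\,b\cdot\nabla\Theta+m'v^r\Theta ,$$
the two terms containing $m'v^r$ cancel. Using \eqref{m2} and \eqref{m3}, we obtain
\begin{equation}\label{Th}
\mathcal P\Theta=\frac{4s\phi''(s)}{\phi(s)}\,\Theta+\frac{rf^\theta}{m},\qquad
\mathcal P:=\partial_t+b\cdot\nabla-\Delta-\frac{2\mu-2}{r}\partial_r .
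\end{equation}
The equation extends to the axis by continuity. There $\mu=2$, and $r^{-1}\partial_r$ acts as $\partial_1^2$ on smooth axially symmetric functions.

Fix $T<T^*$ and $\kappa>0$. Let $\lambda=\sup_{[0,T]}\|b\|_{L^\infty}+11$, and set
\begin{gather*}
M(t)=\Big\|\frac{\Gamma_0}{m_0}\Big\|_{L^\infty}+\int_0^t\Big\|\frac{rf^\theta}{m_0}\Big\|_{L^\infty}d\tau,\\
\Psi=\Theta-M(t)-\kappa e^{\lambda t}(1+|x|^2).
\end{gather*}
By \eqref{m1}, $\Psi<0$ at $t=0$. Since $v$ and $U$ are bounded on $[0,T]$, the function $\Theta$ grows at most linearly in $x$. So $\Psi<0$ also for large $|x|$, uniformly on $[0,T]$.

Suppose that $\Psi$ vanishes for the first time at a point $(t_1,x_1)$ with $t_1\le T$. At this point
$$\partial_t\Psi\ge0,\qquad\nabla\Psi=0,\qquad\nabla^2\Psi\le0 .$$
Hence $\mathcal P\Psi\ge0$ there, whether or not $x_1$ lies on the axis. On the other hand, $\Theta(t_1,x_1)>0$ and $\phi''\le0$, so \eqref{Th} and \eqref{m1} give $\mathcal P\Theta\le M'(t_1)$ at that point. Furthermore,
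$$\mathcal P\big(e^{\lambda t}(1+|x|^2)\big)=e^{\lambda t}\big[\lambda(1+|x|^2)+2b\cdot x-6-2(2\mu-2)\big]>0 .$$
Thus $\mathcal P\Psi<0$ at $(t_1,x_1)$, a contradiction.

Letting $\kappa\to0$ we get $\Theta\le M$, and the same argument applies to $-\Theta$. Therefore $|\Gamma|\le Mm$, and
$$|G(v)|=\frac{m'}{m}|v^r|\frac{|\Gamma|}{r}\le Mm'\frac{|v^r|}{r}.$$
This is \eqref{T1}. By \eqref{m1} we have $m\le Kr^2$ and $m\le\sqrt m\le\sqrt K\,r$. Hence also
\begin{equation}\label{sw}
\|U\|_{L^\infty}\le MK,\qquad\|v^\theta\|_{L^\infty}\le M\sqrt K .
\end{equation}

\medskip
\noindent\emph{Step 2. The energy.}
By \eqref{T1}, \eqref{pt} and the assumption $4M\eta\le1$,
$$\Big|\int G(v)\cdot v\,dx\Big|\le M\eta\int\Big|\frac{v^r}{r}\Big|\Big|\frac{v^\theta}{r}\Big|dx\le\frac14\|\nabla v\|_{L^2}^2 .$$
Also $|\langle f,v\rangle|\le\frac14\|\nabla v\|_{L^2}^2+\|f\|_{\dot H^{-1}}^2$. Multiplying \eqref{FB} by $v$ and integrating, we obtain
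\begin{equation}\label{en}
\|v(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2ds\le E_0,\qquad 0\le t<T^* .
\end{equation}
We stress that this bound does not involve $K$.

\medskip
\noindent\emph{Step 3. The estimate of $\Omega$.}
The curl of the azimuthal field $G(v)$ has no $\theta$-component. So $\omega^\theta$ and $\Omega$ satisfy their usual equations,
\begin{align}
\partial_t\omega^\theta+b\cdot\nabla\omega^\theta&=\Big(\Delta-\frac1{r^2}\Big)\omega^\theta+v^r\Omega+\partial_z(v^\theta U)+(\nabla\times f)^\theta,\label{om}\\
\partial_t\Omega+b\cdot\nabla\Omega&=\Big(\Delta+\frac2r\partial_r\Big)\Omega+\partial_z(U^2)+F,\label{Om}
\end{align}
where $F=(\nabla\times f)^\theta/r$ is smooth and compactly supported.

Multiply \eqref{Om} by $\Omega$ and integrate. The transport term vanishes because $\nabla\cdot b=0$, and
$$\int\frac2r\,\Omega\,\partial_r\Omega\,dx=-2\pi\int_\R\Omega(t,0,z)^2dz\le0 .$$
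By \eqref{sw} and \eqref{pt}, $\|U^2\|_{L^2}\le MK\|\nabla v\|_{L^2}$. Consequently
$$\frac d{dt}\|\Omega\|_{L^2}^2+\|\nabla\Omega\|_{L^2}^2\le2M^2K^2\|\nabla v\|_{L^2}^2+2\|F\|_{\dot H^{-1}}^2 .$$
Since $K\ge1$, integration in time and \eqref{en} give
\begin{equation}\label{Ob}
\|\Omega(t)\|_{L^2}\le CK,\qquad 0\le t<T^* .
\end{equation}

\medskip
\noindent\emph{Step 4. The estimate of $v$ in $L^6$.}
Multiply \eqref{om} by $\omega^\theta$ and integrate. This yields
$$\frac12\frac d{dt}\|\zeta\|_{L^2}^2+\|\nabla\zeta\|_{L^2}^2
=\int v^r\Omega\,\omega^\theta dx-\int v^\theta U\,\partial_z\omega^\theta dx+\int f\cdot(\nabla\times\zeta)\,dx .$$
As $\|\zeta\|_{L^2}\le\|\nabla v\|_{L^2}$, the first term on the right is at most
$$\|v\|_{L^6}\|\Omega\|_{L^2}\|\zeta\|_{L^3}\le CK\|\nabla v\|_{L^2}^{\frac32}\|\nabla\zeta\|_{L^2}^{\frac12}.$$
By \eqref{sw} and \eqref{pt}, the second is at most $M\sqrt K\|\nabla v\|_{L^2}\|\nabla\zeta\|_{L^2}$. The third is at most $\|f\|_{L^2}\|\nabla\zeta\|_{L^2}$. Young's inequality gives
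$$\frac d{dt}\|\zeta\|_{L^2}^2\le CK^{\frac43}\|\nabla v\|_{L^2}^2+C\|f\|_{L^2}^2 .$$
Hence $\|\nabla b\|_{L^2}=\|\zeta\|_{L^2}\le CK^{2/3}$ by \eqref{en}. For the swirl we have
$$\|v^\theta\|_{L^6}\le\|v^\theta\|_{L^\infty}^{\frac23}\|v\|_{L^2}^{\frac13}\le CK^{\frac13}.$$
By the Sobolev inequality we conclude that
\begin{equation}\label{L6}
\|v(t)\|_{L^6}\le CK^{\frac23},\qquad 0\le t<T^* .
\end{equation}

\medskip
\noindent\emph{Step 5. Conclusion.}
Since $\mu\le2$, \eqref{pt} shows that $|G(v)|\le2|v||\nabla v|$. Multiplying \eqref{FB} by $-\Delta v$ and integrating, we get
$$\frac12\frac d{dt}\|\nabla v\|_{L^2}^2+\|\Delta v\|_{L^2}^2
\le C\|v\|_{L^6}\|\nabla v\|_{L^2}^{\frac12}\|\Delta v\|_{L^2}^{\frac32}+\|f\|_{L^2}\|\Delta v\|_{L^2}.$$
By Young's inequality and \eqref{L6},
$$\frac d{dt}\|\nabla v\|_{L^2}^2+\|\Delta v\|_{L^2}^2\le CK^{\frac83}\|\nabla v\|_{L^2}^2+C\|f\|_{L^2}^2 .$$
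Using \eqref{en} once more, we arrive at
$$\|\nabla v(t)\|_{L^2}^2+\int_0^t\|\Delta v\|_{L^2}^2ds\le CK^{\frac83},\qquad 0\le t<T^* .$$
Lemma \ref{Lem3} now shows that $T^*=\infty$. The last estimate and \eqref{en} are the two assertions of \eqref{T2}.
\end{proof}

\section{Generic Uniqueness and Energy Equality}

This section contains the proof of Theorem \ref{thm2}.

\begin{proof}[Proof of parts (a), (b) and (c)]
For $n\ge1$, define
$$\mathcal U_n=\bigcup_{d\ \text{regular}}\Big\{d'\in\X:\ \|d'-d\|_\X<\frac1{n\Lambda_d}\Big\},$$
with $\Lambda_d$ as in Lemma \ref{Lem4}. Each $\mathcal U_n$ is open in $\X$ and contains all regular pairs.

We first show that every $d'\in\bigcap_n\mathcal U_n$ is well posed. Choose regular pairs $d_n$, with solutions $w_n$, such that
$$\|d'-d_n\|_\X<\frac1{n\Lambda_{d_n}} .$$
Then $d_n\to d'$ in $\X$. By Lemma \ref{Lem4}, every Leray-Hopf solution $v$ with data $d'$ satisfies $\|v-w_n\|_\E<1/n$. So $v$ is the limit of the fixed sequence $w_n$, and this proves (i) of Definition \ref{wp}.

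The $w_n$ are continuous in $L^2$ and satisfy the energy equality. Both properties pass to the limit, because $w_n\to v$ in the norm $\E$ and the forces converge in $\F$. This proves (ii).

Finally, let $d^j\to d'$ in $\X$, and let $v^j$ be Leray-Hopf solutions with data $d^j$. For fixed $n$ and large $j$, we have $\|d^j-d_n\|_\X<1/(n\Lambda_{d_n})$. Hence $\|v^j-w_n\|_\E<1/n$, and $\|v^j-v\|_\E<2/n$. This proves (iii).

Now let $Z$ be one of the three spaces
$$\X_{ax},\qquad \{v_0\}\times\{f\in\F:\ f\text{ axially symmetric}\},\qquad \{v_0\}\times(f+\T_{r_0}),$$
the last with the metric of $\T_{r_0}$. Each is complete and continuously embedded in $\X$. So $Z\cap\mathcal U_n$ is open in $Z$, and it remains to show that the regular pairs are dense in $Z$.

The smooth pairs are dense in $Z$. In the first two cases, approximate the force by fields in $C_c^\infty((0,\infty)\times\R^3)$. In the first case, also approximate the initial velocity by divergence-free fields in $C_c^\infty(\R^3)$. Then average over rotations. In the third case, approximate $g^\theta$ by smooth functions of $(t,r,z)$ compactly supported in $\{t>0,\ 0<r<r_0\}$.

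By Corollary \ref{cor}, a smooth pair in $Z$ becomes regular after an arbitrarily small element of $\T_{r_0}$ is added to the force. (In the first two cases take $r_0=\frac12$.) The new pair still lies in $Z$. Hence each $Z\cap\mathcal U_n$ is open and dense in $Z$, and the well posed pairs are residual.
\end{proof}

\begin{proof}[Proof of part (d)]
We use the following result of \cite{ABC}. There are $T_0>0$ and a smooth, compactly supported, axially symmetric field $\bar F$ such that \eqref{NS}, with zero initial velocity and force $t^{-3/2}\bar F(x/\sqrt t)$, has two distinct Leray-Hopf solutions on $[0,T_0]$.

The $\dot H^{-1}$ norm of this force is a constant multiple of $t^{-1/4}$. So its extension by zero for $t>T_0$ is an axially symmetric element $f_*$ of $\F$. Both solutions can be continued to $[0,\infty)$ as Leray-Hopf solutions. The rescaled force $\lambda^3f_*(\lambda^2t,\lambda x)$ has the same property, and its norm is $\lambda^{-1/2}\|f_*\|_\F$. We may therefore assume that $\|f_*\|_\F$ is as small as we wish.

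By the first part of the proof, it suffices to approximate a regular pair $(w_0,h)\in\X_{ax}$ with $w_0\in C_c^\infty$. Let $w$ be its solution. We bring $w$ to rest by a small force and then switch on $f_*$.

Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_T(t)=\chi(t/T)$. The field $\chi_Tw$ solves \eqref{NS} with initial velocity $w_0$ and force
$$h_T=\chi_Th+(\chi_T^2-\chi_T)\,w\cdot\nabla w+\chi_T'\,w .$$
We claim that $h_T\to h$ in $\F$ as $T\to\infty$. Since
$$\|w\cdot\nabla w\|_{\dot H^{-1}}^2\le\|w\|_{L^4}^4\le C\|w\|_{L^2}\|\nabla w\|_{L^2}^3 ,$$
we have $w\cdot\nabla w\in\F$. So the first two terms of $h_T$ converge to $h$ and to $0$. By Duhamel's formula,
$$\|w(t)\|_{\dot H^{-1}}\le\|w_0\|_{\dot H^{-1}}+\int_0^t\|h-w\cdot\nabla w\|_{\dot H^{-1}}ds=o(\sqrt t)\qquad\text{as }t\to\infty,$$
because the integrand belongs to $L^2(0,\infty)$. Hence
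$$\|\chi_T'w\|_\F^2\le CT^{-2}\int_T^{2T}\|w\|_{\dot H^{-1}}^2dt\to0 ,$$
and the claim follows.

Now consider the force which equals $h_T$ for $t\le2T$ and $f_*(t-2T)$ for $t>2T$. It is axially symmetric and arbitrarily close to $h$ in $\F$. The field $\chi_Tw$ satisfies the energy equality on $[0,2T]$ and vanishes at $t=2T$. Following it by either of the two solutions driven by $f_*$ gives two distinct Leray-Hopf solutions with initial velocity $w_0$.
\end{proof}

\begin{rem}
The space $\X_{ax}$ is a product of two separable Banach spaces. By part (a) and the Kuratowski-Ulam theorem, there is a residual set of axially symmetric forces $f$ with the following property: for this fixed $f$, the pair $(v_0,f)$ is well posed for a residual set of axially symmetric $v_0\in L^2_\sigma$. Our argument does not decide whether $f=0$ is one of these forces.
\end{rem}

\end{document}
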